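\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\op}{^{\rm op}}
\newcommand{\ot}{\mathbin{\otimes^{\cdot}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
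\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\PGF}{\mathcal{PGF}}
\newcommand{\sGF}{\mathscr{GF}}
\newcommand{\sPGF}{\mathscr{PGF}}

\begin{document}

\title[Relative Gorenstein flat model structures]{An elementary construction of the relative Gorenstein flat model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Iacob and P\'erez proved that the Gorenstein $\cB$-flat modules are the cofibrant objects of an abelian model structure, provided that $\cB$ contains the injective right modules and that the Gorenstein $\cB$-flat modules are closed under extensions. They verified the last condition for semi-definable $\cB$, by means of model theory and the set-theoretic methods of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek. We give a short proof of their theorem, for modules and for chain complexes, which uses neither. Its main step is an observation on the duals of complexes of finitely generated free modules, followed by Zorn's Lemma. The proof applies to every class $\cB$ containing the injectives, so closure under extensions always holds, and it identifies the trivial objects in all cases.
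\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

The Gorenstein flat model structure was constructed by Gillespie \cite{Gil17} over coherent rings. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS20} obtained it over every ring, by proving that Gorenstein flat modules are always closed under extensions. Estrada, Iacob and P\'erez \cite{EIP20} then considered the class $\GF_\cB$ of Gorenstein flat modules relative to a class $\cB$ of right modules containing the injectives. Their main theorem \cite[Theorems 2.14 and 3.2]{EIP20} has two parts. If $\GF_\cB$ is closed under extensions, then there is a unique abelian model structure with $\GF_\cB$ as cofibrant objects and the cotorsion modules as fibrant objects. If $\cB$ is \emph{semi-definable} (closed under products and containing an elementary cogenerator of its definable closure), then $\GF_\cB$ is indeed closed under extensions, and the trivial objects form the class $\PGF_\cB^\perp$, where $\PGF_\cB$ consists of the projectively coresolved Gorenstein $\cB$-flat modules. The first part has two versions for chain complexes, and the second has one.

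The difficult point is the vanishing of $\Ext^1(L,F)$ for $L \in \PGF_\cB$ and $F$ flat. In \cite{SS20} this comes out of a theory involving Mittag-Leffler conditions, definable classes, continuous direct systems and a new singular compactness theorem. The proof in \cite{EIP20} imports that theory, and adds duality pairs, pp-formulas for complexes, a transfinite horseshoe construction and Kaplansky classes. Recent work such as \cite{HLZ26,ZD26} still quotes the vanishing from \cite[Theorem 4.4]{SS20}.

Our goal is to prove the whole theorem without these tools. Apart from textbook homological algebra, we need Lazard's Theorem, the Eklof--Trlifaj Theorem, the flat cotorsion pair and Hovey's correspondence, all of which are also used in \cite{EIP20}. They are recalled in Section \ref{sec:prelim}. There we also regard complexes as modules over a ring with enough idempotents, so that one argument covers both settings. No result of \cite{SS20} or \cite{EIP20} is used.

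Section \ref{sec:GF} contains the argument. Let $P$ be a complex of free modules which becomes exact after tensoring with any injective module, and write it as the union of subcomplexes $Q$ with finitely generated free terms. A single well chosen injective module shows that each $Q$ lies in some $Q'$ for which $H^n(Q'^*) \to H^n(Q^*)$ is the zero map. This property survives tensoring with a flat module, and the vanishing above follows from it by taking countable unions and applying Zorn's Lemma (Proposition \ref{prop:key}). After two more short constructions with complexes, the cotorsion pairs are obtained formally from the fact that $\PGF_\cB^\perp$ is thick.

The model structures are obtained in Section \ref{sec:models}. Theorem \ref{theo:main} contains \cite[Theorem 3.2]{EIP20} and is somewhat stronger: it assumes neither closure under extensions nor semi-definability, and it describes the trivial objects of all three structures. On the other hand, some hypothesis such as the presence of the injectives is needed even for semi-definable classes; see Remark \ref{rem:sharp}.

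Several ingredients are adapted from earlier work. Testing with injective modules that an inverse system is essentially zero is Grothendieck's device for Koszul homology \cite{Gro67}; see also \cite{Sch03}. Lemma \ref{lem:Zorn} is a form of Eklof's Lemma. The closest treatment of the main step that we know is by Zhang and Dai \cite[Section 3]{ZD26}. They also solve a countable case on coordinate subcomplexes and then glue primitives, working with pp-formulas, a hypothesis on $\Hom$ and bounds on cardinalities. Proposition \ref{prop:pure} is a consequence of Neeman's results \cite{Nee08} (see also \cite{CH15}), for which we include a direct proof. The conditions in Theorem \ref{theo:char} originate in \cite{SS20}, and our use of thickness is in the spirit of \cite{BGH14,Gil19}. What we contribute is the proof of Proposition \ref{prop:key} and the short route from there to the model structures.

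\subsection*{Notation}

We fix an associative ring $R$ with identity. Modules are left modules unless stated otherwise, and $\Mod(R)$ and $\Ch(R)$ are the categories of modules and of chain complexes. Differentials lower degrees and are written $\partial$. The cycles of $X$ are $Z_m(X)$, and $H^n(\Hom(X,N))$ is the cohomology at $\Hom(X_n,N)$. The disk $D^m(M)$ is the complex $M \xrightarrow{=} M$ in degrees $m$ and $m-1$. For a class $\cX$ of modules, $\Ch(\cX)$ is the class of complexes with all terms in $\cX$. The orthogonal classes $\cX^\perp$ and ${}^\perp\cX$ refer to $\Ext^1$.

\section{\textbf{Preliminaries}}\label{sec:prelim}

\subsection*{Complexes as modules}

For $B \in \Ch(R\op)$ and $X \in \Ch(R)$, the usual tensor product $B \ot X$ has terms
\begin{equation}\label{eq:usual}
(B \ot X)_m = \bigoplus_{k \in \mathbb{Z}} B_k \otimes_R X_{m-k}
\end{equation}
and differential $b \otimes x \mapsto \partial b \otimes x + (-1)^k b \otimes \partial x$ for $b \in B_k$. The modified tensor product $B \otimes X$ of \cite{GR99} has as its $m$-th term the quotient of \eqref{eq:usual} by the boundaries. A complex $X$ is \emph{flat} if $- \otimes X$ is exact, or equivalently if $X$ is exact with flat cycles \cite[Theorem 4.1.3]{GR99}. By \eqref{eq:usual}, the functor $- \ot X$ is exact if, and only if, all the terms of $X$ are flat. For a right module $E$, one has naturally in $X$
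\begin{equation}\label{eq:disk}
(D^k(E) \otimes X)_m \cong E \otimes_R X_{m-k}.
\end{equation}

Consider the ring without identity $\Lambda_R = \bigoplus_{m \in \mathbb{Z}} (Re_m \oplus R\delta_m)$, where the $e_m$ are orthogonal idempotents, $\delta_m = e_{m-1}\delta_m e_m$, $\delta_{m-1}\delta_m = 0$, and the $e_m$ and $\delta_m$ commute with the coefficients. Its modules are always assumed to be unitary, that is, $X = \bigoplus_m e_mX$. They are exactly the complexes of $R$-modules, with $\delta_m$ acting as the differential.

Given $B \in \Ch(R\op)$ and $m \in \mathbb{Z}$, define a right $\Lambda_R$-module $B^{(m)}$ by $B^{(m)}e_j = B_{m-j}$, with the appropriate $\delta$ acting on $B_k$ as $(-1)^{k+1}\partial$. Each functor $B \mapsto B^{(m)}$ is an equivalence of categories. The relations $b\delta \otimes x - b \otimes \delta x$ are, up to sign, the boundaries in $B \ot X$, and so
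\begin{equation}\label{eq:dictionary}
(B \otimes X)_m \cong B^{(m)} \otimes_{\Lambda_R} X.
\end{equation}
In particular, the flat complexes are the flat $\Lambda_R$-modules.

\emph{From now on, $\Lambda$ denotes either $R$ or $\Lambda_R$}, and ``module'' means $\Lambda$-module until the end of Section \ref{sec:GF}. The letter $e$ stands for $1 \in R$ in the first case, and for any of the $e_m$ in the second. A module is \emph{free} if it is a direct sum of modules $\Lambda e$, and the generators $e$ of the summands form a \emph{basis}. For a finitely generated free module $Q$, put $Q^* = \Hom_\Lambda(Q,\Lambda)$. There are natural isomorphisms
\begin{equation}\label{eq:dual}
E \otimes_\Lambda Q \cong \Hom_{\Lambda\op}(Q^*,E) \qquad \text{and} \qquad \Hom_\Lambda(Q,N) \cong Q^* \otimes_\Lambda N,
\end{equation}
as one checks on $Q = \Lambda e$. The character module $E^+ = \bigoplus_e \Hom_{\mathbb{Z}}(Ee,\mathbb{Q}/\mathbb{Z})$ of a right module $E$ satisfies
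\begin{equation}\label{eq:character}
\Ext^i_\Lambda(M,E^+) \cong \Hom_{\mathbb{Z}}(\Tor_i^\Lambda(E,M),\mathbb{Q}/\mathbb{Z}) \qquad (i \geq 0).
\end{equation}

\subsection*{Cotorsion pairs and model structures}

A \emph{cotorsion pair} is a pair of classes $(\cQ,\cR)$ with $\cQ^\perp = \cR$ and $\cQ = {}^\perp\cR$. It is \emph{complete} if every module $M$ fits in exact sequences
\[
0 \to M \to U \to L \to 0 \qquad \text{and} \qquad 0 \to U' \to L' \to M \to 0
\]
with $U,U' \in \cR$ and $L,L' \in \cQ$. It is \emph{hereditary} if $\Ext^i(\cQ,\cR) = 0$ for all $i \geq 1$. By dimension shifting, this amounts to $\cR$ being closed under cokernels of monomorphisms, and also to $\cQ$ being closed under kernels of epimorphisms. A class is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two.

Let $\cF$ be the class of flat modules and $\cC = \cF^\perp$ the class of cotorsion modules. These are the four results that we take from the literature.

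\begin{itemize}
\item[(L)] Every flat module is a direct limit of finitely generated projective modules. See \cite{Laz69}, and \cite[Theorem 4.1.3]{GR99} for $\Lambda_R$.

\item[(ET)] For any set $\cS$ of modules, the cotorsion pair $({}^\perp(\cS^\perp),\cS^\perp)$ \emph{cogenerated} by $\cS$ is complete, and the sequences above can be chosen functorially in $M$. See \cite{ET01} and \cite[Section 6]{Hov02}.

\item[(F)] $(\cF,\cC)$ is a hereditary cotorsion pair cogenerated by a set. See \cite{BEE01}, and \cite[Section 4]{Gil04} for $\Lambda_R$.

\item[(H)] Abelian model structures correspond bijectively to \emph{Hovey triples} $(\cQ,\cW,\cR)$, meaning that $\cW$ is thick and that $(\cQ \cap \cW,\cR)$ and $(\cQ,\cW \cap \cR)$ are complete cotorsion pairs. Here $\cQ$, $\cW$ and $\cR$ are the cofibrant, trivial and fibrant objects. See \cite[Theorem 2.2]{Hov02}.
\end{itemize}

An abelian model structure is determined by $\cQ$ and $\cR$. Indeed, its cofibrations and trivial cofibrations are the monomorphisms with cokernel in $\cQ$ and in ${}^\perp\cR$, respectively.

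\section{\textbf{Cotorsion pairs from relative Gorenstein flat objects}}\label{sec:GF}

For a class $\cN$ of right modules, a complex $X$ of modules is called \emph{$\cN$-acyclic} if $E \otimes_\Lambda X$ is exact for all $E \in \cN$. We do not require $X$ itself to be exact. Fix an arbitrary class $\cB$ of right modules.

\begin{definition}[\cite{EIP20}]
A module is \emph{Gorenstein $\cB$-flat} if it is isomorphic to $Z_0(X)$ for an exact $\cB$-acyclic complex $X$ of flat modules. It is \emph{projectively coresolved Gorenstein $\cB$-flat} if $X$ can be chosen with projective terms. We write $\GF_\cB$ and $\PGF_\cB$ for these classes, and we put $\cW_\cB := \PGF_\cB^\perp$.
\end{definition}

If $X$ is an exact complex of flat modules, then $\cdots \to X_{m+2} \to X_{m+1}$ is a flat resolution of $Z_m(X)$. Hence, for $i \geq 1$,
\begin{equation}\label{eq:Tor}
\Tor_i^\Lambda(E,Z_m(X)) \cong H_{m+i+1}(E \otimes_\Lambda X).
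\end{equation}
If the terms of $X$ are projective, we also have, for $i \geq 1$,
\begin{equation}\label{eq:Ext}
\Ext^i_\Lambda(Z_m(X),N) \cong H^{m+i+1}(\Hom_\Lambda(X,N)).
\end{equation}
These formulas give the next two lemmas. The first is a variant of \cite[Lemma 2.4]{Ben09}.

\begin{lemma}\label{lem:criterion}
Every $M \in \GF_\cB$ satisfies $\Tor_{\geq 1}^\Lambda(\cB,M) = 0$. Conversely, let $\cX$ be a class such that each $M \in \cX$ satisfies $\Tor_{\geq 1}^\Lambda(\cB,M) = 0$ and embeds in a flat (resp., projective) module with cokernel in $\cX$. Then $\cX \subseteq \GF_\cB$ (resp., $\cX \subseteq \PGF_\cB$).
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Tor}. For the second, iterate the embeddings and splice the result with a projective resolution of $M$. This gives an exact complex $X$ with $Z_0(X) = M$ and $Z_m(X) \in \cX$ for $m \leq 0$. It is $\cB$-acyclic by \eqref{eq:Tor}.
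\end{proof}

\begin{lemma}\label{lem:W}
A module $N$ lies in $\cW_\cB$ if, and only if, $\Hom_\Lambda(P,N)$ is exact for every exact $\cB$-acyclic complex $P$ of projective modules. The class $\cW_\cB$ is thick and contains $B^+$ for all $B \in \cB$.
\end{lemma}

\begin{proof}
All the cycles of such a complex $P$ are in $\PGF_\cB$, so the first claim follows from \eqref{eq:Ext}. Since $\Hom_\Lambda(P,-)$ takes short exact sequences of modules to short exact sequences of complexes, $\cW_\cB$ is thick. Finally, $B^+ \in \cW_\cB$ by \eqref{eq:character} and Lemma \ref{lem:criterion}.
\end{proof}

\subsection*{Complexes of free modules}

A \emph{based complex} is a complex $P$ of free modules with a chosen basis in each degree. A \emph{coordinate subcomplex} is a subcomplex $Q$ spanned in each degree by part of the basis. Then $Q$ and $P/Q$ are based complexes, and $0 \to Q \to P \to P/Q \to 0$ splits in each degree. So if two of these three complexes are $\cN$-acyclic, so is the third.

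We say that $Q$ is of \emph{finite type} if each of its terms has a finite basis. Every basis element $x$ lies in a coordinate subcomplex of finite type: take $x$, then the basis elements occurring in $\partial x$, then those occurring in their differentials, and so on. Thus $P$ is the directed union of its coordinate subcomplexes of finite type.

\begin{lemma}\label{lem:Zorn}
Let $\cN$ be a class of right modules and $N$ a module. Suppose that every nonzero $\cN$-acyclic based complex has a nonzero $\cN$-acyclic coordinate subcomplex $Q$ with $\Hom_\Lambda(Q,N)$ exact. Then $\Hom_\Lambda(P,N)$ is exact for every $\cN$-acyclic complex $P$ of projective modules.
\end{lemma}

\begin{proof}
By Eilenberg's swindle there is a free module $G$ with $P_n \oplus G \simeq G$ for all $n$. After adding the contractible complex $\bigoplus_n D^n(G)$, we may assume that $P$ is based.

Let $f \colon P_n \to N$ satisfy $f\partial = 0$. Consider the pairs $(Q,g)$, where $Q$ is an $\cN$-acyclic coordinate subcomplex of $P$ and $g \colon Q_{n-1} \to N$ satisfies $g\partial = f$ on $Q_n$. Order them by extension. The pair $(0,0)$ is one of them, and a chain is bounded by its union. So there is a maximal pair $(Q,g)$, and it suffices to show that $Q = P$.

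Otherwise, the hypothesis applied to $P/Q$ gives a coordinate subcomplex $Q' \supsetneq Q$ such that $Q'/Q$ is $\cN$-acyclic and $\Hom_\Lambda(Q'/Q,N)$ is exact. Then $Q'$ is $\cN$-acyclic. Extend $g$ to $g' \colon Q'_{n-1} \to N$. The cocycle $f - g'\partial$ on $Q'_n$ vanishes on $Q_n$. Hence it equals $h\partial$ for some $h \colon Q'_{n-1} \to N$ vanishing on $Q_{n-1}$. The pair $(Q',g'+h)$ contradicts maximality.
\end{proof}

The next result is the main step. For exact complexes, its statement is contained in \cite[Theorem 4.4]{SS20}; see also \cite[Section 8]{ZD26}.

\begin{proposition}\label{prop:key}
Let $\mathcal{I}$ be the class of injective right modules. If $P$ is an $\mathcal{I}$-acyclic complex of projective modules and $F$ is flat, then $\Hom_\Lambda(P,F)$ is exact. In particular, $\cF \subseteq \cW_\cB$ whenever $\cB \supseteq \mathcal{I}$.
\end{proposition}

\begin{proof}
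We check the hypothesis of Lemma \ref{lem:Zorn} for $\cN = \mathcal{I}$ and $N = F$. So let $P \neq 0$ be based and $\mathcal{I}$-acyclic. For a coordinate subcomplex $Q$ of finite type and $I \in \mathcal{I}$, the isomorphisms \eqref{eq:dual} give, naturally in $Q$,
\begin{align}
H_n(I \otimes_\Lambda Q) &\cong \Hom_{\Lambda\op}(H^n(Q^*),I), \label{eq:inj} \\
H^n(\Hom_\Lambda(Q,F)) &\cong H^n(Q^*) \otimes_\Lambda F. \label{eq:flat}
\end{align}

\begin{enumerate}
\item \emph{Given $Q$ and $n$, there is $Q' \supseteq Q$ of finite type such that the restriction $\rho \colon H^n(Q'^*) \to H^n(Q^*)$ is zero.} Choose an embedding $\iota \colon H^n(Q^*) \to I$ with $I$ injective. By \eqref{eq:inj}, $\iota$ is an element of $H_n(I \otimes_\Lambda Q)$. Since
\[
\varinjlim\nolimits_{Q'} H_n(I \otimes_\Lambda Q') = H_n(I \otimes_\Lambda P) = 0,
\]
this element vanishes in $H_n(I \otimes_\Lambda Q')$ for some $Q' \supseteq Q$ of finite type. This says that $\iota\rho = 0$, and so $\rho = 0$.

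\item \emph{The subcomplex.} By (1), there is a chain $0 \neq Q^0 \subseteq Q^1 \subseteq \cdots$ of coordinate subcomplexes of finite type such that $H^n((Q^{k+1})^*) \to H^n((Q^k)^*)$ is zero for $|n| \leq k$. Let $Q^\infty$ be its union. By \eqref{eq:inj}, for all $n$ and $I \in \mathcal{I}$, almost all the maps in the direct system $(H_n(I \otimes_\Lambda Q^k))_k$ are zero. Hence $Q^\infty$ is $\mathcal{I}$-acyclic.

\item \emph{$\Hom_\Lambda(Q^\infty,F)$ is exact.} The complexes $A_k = \Hom_\Lambda(Q^k,F)$ form an inverse system with surjective maps. So there is an exact sequence
\[
0 \to \Hom_\Lambda(Q^\infty,F) \to \prod_k A_k \xrightarrow{\,1-s\,} \prod_k A_k \to 0,
\]
where $s$ is given by the restrictions $A_{k+1} \to A_k$. By \eqref{eq:flat}, the map $H^n(A_{k+1}) \to H^n(A_k)$ is zero for $k \geq |n|$. Therefore $s^{|n|+1}$ acts as zero on $\prod_k H^n(A_k)$. It follows that $1-s$ is a quasi-isomorphism, and so its kernel is exact.
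\end{enumerate}
The last assertion follows from Lemma \ref{lem:W}.
\end{proof}

A second use of Lemma \ref{lem:Zorn}, together with the usual purification argument, provides a cogenerating set.

\begin{proposition}\label{prop:set}
There is a set $\cS$ of modules with $\cW_\cB = \cS^\perp$.
\end{proposition}

\begin{proof}
Let $\kappa = |\Lambda| + \aleph_0$, and call a based complex \emph{small} if it has at most $\kappa$ basis elements. Put $\cN = \cB \cup \{\Lambda\}$, so that $\cN$-acyclic means exact and $\cB$-acyclic. Let $\cS$ be a set of representatives of the cycles of the small $\cN$-acyclic based complexes. Clearly $\cW_\cB \subseteq \cS^\perp$. If $N \in \cS^\perp$, then $\Hom_\Lambda(Q,N)$ is exact for each such complex $Q$, by \eqref{eq:Ext}. By Lemmas \ref{lem:W} and \ref{lem:Zorn}, it remains to find a nonzero small $\cN$-acyclic coordinate subcomplex in any nonzero $\cN$-acyclic based complex $P$.

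Start with any small coordinate subcomplex $Q^0 \neq 0$. Up to isomorphism there are at most $\kappa$ finitely presented right modules $E$, and for small $Q^k$ each $E \otimes_\Lambda Q^k$ has at most $\kappa$ elements. So there is a small coordinate subcomplex $Q^{k+1} \supseteq Q^k$ such that, for all these $E$, every element of $E \otimes_\Lambda Q^k$ which is a boundary in $E \otimes_\Lambda P$ is a boundary in $E \otimes_\Lambda Q^{k+1}$. The union $Q$ of the $Q^k$ is small, and $H_*(E \otimes_\Lambda Q) \to H_*(E \otimes_\Lambda P)$ is injective for finitely presented $E$. Taking direct limits, it is injective for all $E$. Hence $Q$ is $\cN$-acyclic.
\end{proof}

The last construction reduces complexes of flat modules to complexes of projective modules.

\begin{proposition}\label{prop:pure}
For every complex $X$ of flat modules there is a degreewise split exact sequence $0 \to X \to K \to P \to 0$, where $P$ is a complex of projective modules and $E \otimes_\Lambda K$ is exact for every right module $E$.
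\end{proposition}

\begin{proof}
We first show that every cycle $z \in E \otimes_\Lambda X_n$ is the image of a cycle under a chain map $f \colon Q \to X$, where $Q$ is a complex of finitely generated projective modules. By (L), write each $X_i$ as a direct limit of finitely generated projective modules. The term $Q_i$ will be a member of this system, with $f_i$ the canonical map, for $i \leq n$, and $Q_i = 0$ for $i > n$.

Choose $Q_n$ so that $z$ lifts to some $z' \in E \otimes_\Lambda Q_n$. Once $Q_i$ is chosen, the map $\partial f_i$ factors as $Q_i \xrightarrow{\partial} Q_{i-1} \xrightarrow{f_{i-1}} X_{i-1}$. By moving $Q_{i-1}$ further along its system we can arrange that $(1 \otimes \partial)z' = 0$ when $i = n$, and that $Q_{i+1} \to Q_i \to Q_{i-1}$ is zero when $i < n$. Indeed, both vanish in the limit, and $Q_{i+1}$ is finitely generated. This defines $Q$ and $f$.

Now let $\varphi \colon \bigoplus Q \to X$ be the sum of a set of representatives of all chain maps to $X$ from complexes of finitely generated projective modules, and let $X' \supseteq X$ be the cone of $\varphi$. We have shown that $H_*(E \otimes_\Lambda \varphi)$ is onto for all $E$. Hence $H_*(E \otimes_\Lambda X) \to H_*(E \otimes_\Lambda X')$ is zero. Each $X'_i$ is the direct sum of $X_i$ and a projective module, so the construction can be repeated. The union $K$ of $X \subseteq X' \subseteq X'' \subseteq \cdots$ and $P = K/X$ are as required.
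\end{proof}

\subsection*{The two cotorsion pairs}

In the next three statements we assume only that $\cF \subseteq \cW_\cB$. By Proposition \ref{prop:key}, \emph{this holds for every class $\cB$ containing the injective right modules}.

\begin{theorem}\label{theo:PGF}
If $\cF \subseteq \cW_\cB$, then $(\PGF_\cB,\cW_\cB)$ is a hereditary complete cotorsion pair cogenerated by a set.
\end{theorem}

\begin{proof}
The cotorsion pair $({}^\perp\cW_\cB,\cW_\cB)$ is complete by Proposition \ref{prop:set} and (ET), and it is hereditary because $\cW_\cB$ is thick. Clearly $\PGF_\cB \subseteq {}^\perp\cW_\cB$. For the converse we apply Lemma \ref{lem:criterion} to $\cX = {}^\perp\cW_\cB$.

Let $M \in \cX$. Since $B^+ \in \cW_\cB$ for $B \in \cB$, we get $\Tor_{\geq 1}^\Lambda(\cB,M) = 0$ from \eqref{eq:character}. Take an exact sequence $0 \to M \to U \to L \to 0$ with $U \in \cW_\cB$ and $L \in \cX$. Then $U \in \cX$. An epimorphism from a projective module onto $U$ has its kernel in $\cW_\cB$, by thickness, and so it splits. Thus $U$ is projective, as required.
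\end{proof}

\begin{theorem}\label{theo:char}
If $\cF \subseteq \cW_\cB$, the following are equivalent for a module $M$.
\begin{itemize}
\item[(a)] $M \in \GF_\cB$.
\item[(b)] There is an exact sequence $0 \to F \to L \to M \to 0$, with $F$ flat and $L \in \PGF_\cB$, which stays exact under $\Hom_\Lambda(-,C)$ for all $C \in \cC$.
\item[(c)] $M \in {}^\perp(\cC \cap \cW_\cB)$.
\item[(d)] There is an exact sequence $0 \to M \to F \to L \to 0$ with $F$ flat and $L \in \PGF_\cB$.
\end{itemize}
Moreover, $\GF_\cB \cap \cW_\cB = \cF$.
\end{theorem}

\begin{proof} \
\begin{itemize}
\item (a) $\Rightarrow$ (d): Write $M = Z_0(X)$, with $X$ an exact $\cB$-acyclic complex of flat modules, and take $0 \to X \to K \to P \to 0$ from Proposition \ref{prop:pure}. Then $K$ is an exact complex of flat modules, whose cycles are flat by \eqref{eq:Tor}. Since $X$ and $K$ are exact and $\cB$-acyclic, so is $P$. As $X$ is exact, we obtain the exact sequence $0 \to M \to Z_0(K) \to Z_0(P) \to 0$.

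\item (d) $\Rightarrow$ (a): Apply Lemma \ref{lem:criterion} to the class of modules satisfying (d). It contains $\PGF_\cB$, and $\Tor_i^\Lambda(B,M) \cong \Tor_{i+1}^\Lambda(B,L) = 0$ for $B \in \cB$ and $i \geq 1$.

\item (d) $\Rightarrow$ (b): Take an epimorphism $G \to F$ with $G$ projective. Its kernel $F'$ is flat. The preimage $L' \subseteq G$ of $M$ is the kernel of $G \to L$, so $L' \in \PGF_\cB$ by Theorem \ref{theo:PGF}. The sequence $0 \to F' \to L' \to M \to 0$ is exact. A map from $F'$ to $C \in \cC$ extends to $G$, because $\Ext^1_\Lambda(F,C) = 0$, and hence to $L'$.

\item (b) $\Rightarrow$ (c): For $C \in \cC \cap \cW_\cB$, the long exact sequence embeds $\Ext^1_\Lambda(M,C)$ in $\Ext^1_\Lambda(L,C) = 0$.

\item (c) $\Rightarrow$ (d): Take any exact sequence $0 \to M \to U \to L \to 0$ with $U \in \cW_\cB$ and $L \in \PGF_\cB$. Then $U \in {}^\perp(\cC \cap \cW_\cB)$. By (F) and (ET) there is an exact sequence $0 \to C \to F \to U \to 0$ with $F$ flat and $C \in \cC$. By thickness $C \in \cW_\cB$. So this sequence splits, and $U$ is flat.
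\end{itemize}
If $M \in \GF_\cB \cap \cW_\cB$, then the sequence in (d) splits and $M$ is flat. Conversely, flat modules satisfy (d) and lie in $\cW_\cB$.
\end{proof}

\begin{corollary}\label{coro:GF}
If $\cF \subseteq \cW_\cB$, then $(\GF_\cB,\cC \cap \cW_\cB)$ is a hereditary complete cotorsion pair cogenerated by a set, and $(\GF_\cB,\cW_\cB,\cC)$ is a Hovey triple. The class $\GF_\cB$ is closed under extensions, direct summands and direct limits.
\end{corollary}

\begin{proof}
By (F) and Proposition \ref{prop:set}, $\cC \cap \cW_\cB$ is the right orthogonal class of a set, and it is closed under cokernels of monomorphisms. Its left orthogonal class is $\GF_\cB$ by Theorem \ref{theo:char}. With (ET), this gives the cotorsion pair and the first two closure properties. Since $\cW_\cB$ is thick and $\GF_\cB \cap \cW_\cB = \cF$, we have a Hovey triple.

Let $M = \varinjlim M_i$ with $M_i \in \GF_\cB$. The functoriality in (ET) gives a direct system of exact sequences $0 \to M_i \to U_i \to L_i \to 0$ with $U_i \in \cW_\cB$ and $L_i \in \PGF_\cB$. Each $U_i$ lies in $\GF_\cB \cap \cW_\cB = \cF$. So $M$ embeds in a flat module with cokernel $\varinjlim L_i$. As $\Tor$ commutes with direct limits, Lemma \ref{lem:criterion} applies to the class of all direct limits of modules in $\GF_\cB$.
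\end{proof}

\begin{remark}\label{rem:sharp}
The equality $\GF_\cB \cap \cW_\cB = \cF$ implies $\cF \subseteq \cW_\cB$. So the hypothesis of Theorem \ref{theo:char} is necessary, and we have proved its conclusion for every class for which it is true.

In \cite[Theorems 2.13 and 2.14]{EIP20}, the conclusions of Theorems \ref{theo:PGF} and \ref{theo:char} are stated for all semi-definable classes. The proofs there use \cite[Proposition 2.9]{EIP20}, which assumes that $\cB$ contains the injectives, and this assumption cannot simply be dropped. For example, let $k$ be a field, let $R = k[x,y]/(x,y)^2$, and take the semi-definable class $\cB = \{0\}$. The radical and the top of $R^{(\mathbb{N})}$ are both isomorphic to $V = k^{(\mathbb{N})}$, so $V \in \PGF_\cB$. The module $(R/(x))^{(\mathbb{N})}$ is an extension of $V$ by $V$. It does not embed in a flat module, since flat $R$-modules are free and an element of a free module killed by $x$ is also killed by $y$. Thus neither $\PGF_\cB$ nor $\GF_\cB$ is closed under extensions. The main theorem \cite[Theorem 3.2]{EIP20} assumes that $\cB$ contains the injectives and is not affected.
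\end{remark}

\section{\textbf{The model structures}}\label{sec:models}

We return to the ring $R$, and write $\GF_\cB(R)$, $\cF(R)$, and so on, for the classes of $R$-modules. Let $\sB \subseteq \Ch(R\op)$. Following \cite{EIP20}, we consider three classes of complexes $Z_0(F_\bullet)$, where $F_\bullet$ is an exact complex of complexes:
\begin{itemize}
\item $\sGF_\sB(R)$, where each $F_i$ is flat and $B \otimes F_\bullet$ is exact for all $B \in \sB$;
\item $\sPGF_\sB(R)$, where in addition each $F_i$ is projective in $\Ch(R)$;
\item $\sGF^{\ot}_\sB(R)$, where each $F_i \in \Ch(\cF(R))$ and $B \ot F_\bullet$ is exact for all $B \in \sB$.
\end{itemize}
By \eqref{eq:dictionary}, the first two are the classes studied in Section \ref{sec:GF} for $\Lambda = \Lambda_R$ and the class $\{B^{(m)} : B \in \sB,\ m \in \mathbb{Z}\}$. The latter contains the injective right $\Lambda_R$-modules when $\sB$ contains the injective complexes.

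\subsection*{Comparing the two tensor products}

The third class reduces to the first. Let $\cB_0$ be the class of all terms of complexes in $\sB$, and let $\widehat{\cB}_0$ be the class of complexes isomorphic to $\bigoplus_k D^k(E_k)$ with $E_k \in \cB_0$. If $\sB$ contains the injective complexes, then $\cB_0$ contains the injective right modules. In that case $\widehat{\cB}_0$ contains the injective complexes, since these are the direct sums $\bigoplus_k D^k(I_k)$ with each $I_k$ injective. The embedding into disks used below is the one employed in \cite[Propositions 2.23 and 2.25]{EIP20}, following Yang and Liu.

\begin{proposition}\label{prop:compare}
If $\sB$ contains the injective complexes, then
\[
\sGF^{\ot}_\sB(R) = \Ch(\GF_{\cB_0}(R)) = \sGF_{\widehat{\cB}_0}(R).
\]
\end{proposition}

\begin{proof}
Let $F_\bullet$ be a complex of complexes. By \eqref{eq:usual} and \eqref{eq:disk}, exactness of $B \ot F_\bullet$ for all $B \in \sB$, and exactness of $B \otimes F_\bullet$ for all $B \in \widehat{\cB}_0$, are both equivalent to the $\cB_0$-acyclicity of every complex of modules $(F_\bullet)_m$. Since flat complexes have flat terms, we get
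\[
\sGF_{\widehat{\cB}_0}(R) \subseteq \sGF^{\ot}_\sB(R) \subseteq \Ch(\GF_{\cB_0}(R)).
\]

To finish, we apply Lemma \ref{lem:criterion} over $\Lambda_R$ to $\cX = \Ch(\GF_{\cB_0}(R))$. Let $X \in \cX$. A projective resolution of $X$ gives a projective resolution of each $X_m$. So by \eqref{eq:disk} the relevant $\Tor$ groups are direct sums of groups $\Tor^R_i(E,X_m)$ with $E \in \cB_0$ and $i \geq 1$, and these vanish. Choose exact sequences
\[
0 \to X_m \xrightarrow{\iota_m} F_m \to G_m \to 0
\]
with $F_m$ flat and $G_m \in \GF_{\cB_0}(R)$. The maps $(\iota_m,\iota_{m-1}\partial) \colon X_m \to F_m \oplus F_{m-1}$ embed $X$ in the flat complex $\bigoplus_m D^{m+1}(F_m)$. In degree $m$, the cokernel has the submodule $F_{m-1}$ with quotient $G_m$. By Corollary \ref{coro:GF}, the cokernel lies in $\cX$.
\end{proof}

\subsection*{The three Hovey triples}

\begin{theorem}\label{theo:main}
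Let $R$ be any ring. Let $\cB \subseteq \Mod(R\op)$ and $\sB \subseteq \Ch(R\op)$ be any classes containing the injective modules and the injective complexes, respectively. Then $\GF_\cB(R)$, $\sGF_\sB(R)$ and $\sGF^{\ot}_\sB(R)$ are left halves of hereditary complete cotorsion pairs, and in particular are closed under extensions. Moreover:
\begin{enumerate}
\item $\Mod(R)$ has a unique abelian model structure with cofibrant objects $\GF_\cB(R)$ and fibrant objects the cotorsion modules. Its class of trivial objects is $(\PGF_\cB(R))^\perp$.

\item $\Ch(R)$ has a unique abelian model structure with cofibrant objects $\sGF_\sB(R)$ and fibrant objects the cotorsion complexes. Its class of trivial objects is $(\sPGF_\sB(R))^\perp$.

\item $\Ch(R)$ has a unique abelian model structure with cofibrant objects $\sGF^{\ot}_\sB(R)$ and fibrant objects $(\Ch(\cF(R)))^\perp$. Its class of trivial objects is $\Ch((\PGF_{\cB_0}(R))^\perp)$.
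\end{enumerate}
\end{theorem}

\begin{proof}
Uniqueness was explained after (H). Proposition \ref{prop:key} and Corollary \ref{coro:GF}, for $\Lambda = R$ and $\Lambda = \Lambda_R$, give the first two cotorsion pairs. Together with (H), they give (1) and (2). For (3), put
\[
\cQ = \Ch(\GF_{\cB_0}(R)), \qquad \cQ' = \Ch(\cF(R)), \qquad \cV = \Ch(\cW_{\cB_0}), \qquad \cR = \cQ'^\perp.
\]
The class $\cV$ is thick, and $\cQ \cap \cV = \cQ'$ by Theorem \ref{theo:char}.

By Proposition \ref{prop:compare}, $\cQ = \sGF^{\ot}_\sB(R)$ is one of the classes covered by (2). So is $\cQ'$: take $\sB = \Ch(R\op)$ in that proposition, and note that the Gorenstein $\Mod(R\op)$-flat modules are the flat ones by Lemma \ref{lem:criterion}. Hence $(\cQ,\cQ^\perp)$ and $(\cQ',\cR)$ are hereditary complete cotorsion pairs. By Theorem \ref{theo:char} and Corollary \ref{coro:GF}, both $\cQ \cap \cQ^\perp$ and $\cQ' \cap \cR$ equal the class of flat cotorsion complexes. To see that $(\cQ,\cV,\cR)$ is a Hovey triple, it remains to prove that $\cQ^\perp = \cV \cap \cR$.
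\begin{itemize}
\item Let $Y \in \cQ^\perp$. Then $Y \in \cR$, since $\cQ' \subseteq \cQ$. For $L \in \PGF_{\cB_0}(R)$ we have $\Ext^1_R(L,Y_m) \cong \Ext^1_{\Ch(R)}(D^m(L),Y) = 0$, and so $Y \in \cV$.

\item Let $Y \in \cV \cap \cR$. Take an exact sequence $0 \to K \to G \to Y \to 0$ with $G \in \cQ$ and $K \in \cQ^\perp \subseteq \cV \cap \cR$. Then
\[
G \in \cQ \cap \cV \cap \cR = \cQ' \cap \cR \subseteq \cQ^\perp.
\]
Since $(\cQ,\cQ^\perp)$ is hereditary, $Y \in \cQ^\perp$. \qedhere
\end{itemize}
\end{proof}

Taking $\cB$ to be the class of injective right modules, or that of absolutely clean right modules, we recover the Gorenstein flat model structure of \cite{SS20} and the Gorenstein AC-flat model structure of \cite{EIP20}, over an arbitrary ring.

\end{document}
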